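\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Local charge and exchange phase of composite-fermion
quasiparticles without the mean-field approximation}
\vskip 0.6cm
{\bf Abstract}
\end{center}

The fractional charge and statistics of quasiparticles at filling
$n/(2mn+1)$ have been obtained from composite fermions by mean-field
arguments and by numerical calculation. We derive them from the wave
functions on a cylinder of arbitrary circumference, assuming neither
screening nor an energy gap. Quasielectrons and quasiholes, in wave
packets of any shape, carry an exponentially localized charge of
magnitude $e/(2mn+1)$ and have exchange phase $\pi[2m(n-1)+1]/(2mn+1)$,
with errors exponentially small in their separation. This is proved for
all $n$ and $m$ for the unprojected wave functions. After projection to
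the lowest Landau level it is proved for $n\le\max(3,m+1)$, which
includes $1/3$, $2/5$ and $3/7$, and for any other fraction provided
that a single finite droplet survives projection.

\bigskip\noindent{\bf INTRODUCTION}\medskip

A quasielectron of the fractional quantum Hall effect can be regarded
either as a fractionally charged anyon \cite{Laughlin,Halperin,ASW} or
as a composite fermion (CF) in an otherwise empty quasi-Landau level
(quasi-LL) \cite{Jain}. Goldhaber and Jain \cite{GJ} explained how the
second description accounts for the first. Their argument takes the
screening of the added CF for granted and treats the vortices on the
other CF's in a mean-field approximation. Our purpose is to replace both
steps by a proof.

The CF wave function is
\begin{equation}
\chi=\prod_{j<k}(z_j-z_k)^{2m}\,\Phi ,\label{cf}
\end{equation}
or its projection to the lowest Landau level, where $\Phi$ is a Slater
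determinant. Filling $n$ levels in $\Phi$ gives $\nu=n/(2mn+1)$. In
Ref.~\cite{GJ} a CF that encircles an area $A$ containing $N_{\rm enc}$
other CF's is assigned the phase
\begin{equation}
2\pi BA/\phi_0-4m\pi N_{\rm enc},\label{mf}
\end{equation}
where $\phi_0$ is the flux quantum, and $N_{\rm enc}$ is replaced by its
mean. Combined with a counting argument for the ``local charge'' $e^*$,
this gives
\begin{equation}
e^*=\frac{e}{2mn+1},\qquad \theta^*=-\frac{2m}{2mn+1},\qquad
\theta=1+\theta^* .\label{values}
\end{equation}
The exchange phase is $\pi\theta$, of which $\pi$ is the fermion sign.

It is not automatic that a wave function has these properties.
Kj{\o}nsberg and Leinaas \cite{KL} found numerically that Laughlin's
quasielectron has no well-defined statistics, and that the CF
quasielectron seemed to give the wrong value. Jeon, Graham and Jain
\cite{JGJ} traced the latter discrepancy to a small displacement of one
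quasiparticle by the other, and confirmed Eq.~(\ref{values}) numerically
at $1/3$ and $2/5$. Gattu and Jain \cite{Gattu} recently found that the
computed phase also depends on the shape of the wave packets. They note
that an analytic evaluation has been possible only for the Laughlin
quasihole. For that quasihole at $\nu=1/3$, where a spectral gap is now
proved \cite{gap}, derivations without a screening hypothesis have been
reported by Peng and by Goel (see the account in Ref.~\cite{spectator}).
For general $n$, the values (\ref{values}) follow from conformal field
theory if the Berry phase is assumed equal to the monodromy \cite{CFT},
and from the thin torus if adiabatic continuity is assumed \cite{SL}. We
know of no earlier proof for a CF quasielectron, or for any
quasiparticle with $n\ge2$.

We work on a cylinder of any fixed circumference. The method builds on
the renewal structure that Jansen, Lieb and Seiler \cite{JLS} found in
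the Laughlin state. It was developed further by Jansen \cite{Jansen} and
by Schraven and Warzel \cite{SW}, who obtained exponential estimates on
thin cylinders, including states with quasiholes. The idea that
statistics comes from a shift of the occupation pattern is due to Seidel
and Lee \cite{SL}. What has to be shown is that the CF medium returns
exponentially fast to the {\em same} state on both sides of a
quasiparticle, however thick the cylinder.

\bigskip\noindent{\bf COMPOSITE FERMIONS ON A CYLINDER}\medskip

Set the magnetic length to unity, let $y$ have period $L$, and write
\[
p=2m,\quad q=pn+1,\quad \gamma=2\pi/L,\quad Z=e^{\gamma(x+iy)},\quad
\xi=x/\gamma .
\]
The orientation agrees with Eq.~(\ref{mf}), and $2\pi B/\phi_0=1$. An
orbital of momentum $k$ in the quasi-LL $a=0,1,\dots$ is $Z^k$ times a
polynomial of degree $a$ in $\xi$, times a Gaussian. For $k=1,\dots,s$
we fill the lowest $d_k$ such orbitals, and call them block $k$. Up to
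normalization, Eq.~(\ref{cf}) becomes $\chi_d=F_d\,e^{-\sum x_j^2/2}$
with
\begin{equation}
F_d=J\,\det\big[\xi_j^{\,a}Z_j^{\,k}\big]_{0\le a<d_k},\qquad
J=\prod_{i<j}(Z_j-Z_i)^p .\label{F}
\end{equation}
By column operations, $\xi^a$ may be replaced in any block by any monic
polynomial of degree $a$. The ground state has all $d_k=n$. A block with
$d_k=n+\sigma$ will be called a defect. It is a quasielectron for
$\sigma=1$ and a quasihole for $\sigma=-1$.

Take $M$ defects with signs $\sigma_i$ and labels $k_i\in I_i$. The
intervals $I_1<\dots<I_M$ have length at most $D$, and are at least $D$
blocks from each other and from the ends. Writing $\chi_{\bf k}$ for
these states, consider
\begin{equation}
\Psi=\sum_{\bf k}f({\bf k})\exp\Big(-i\gamma\sum_i\sigma_ik_i\eta_i\Big)
\chi_{\bf k},\label{packet}
\end{equation}
with an arbitrary amplitude $f\ne0$. Changing $\eta_i$ translates the
$i$th packet in the $y$ direction. The usual coherent states, with their
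Gaussian tails cut off, are a special case.

Let $n_K$ be the number of electrons of momentum $K$, whose guiding
centers lie at $x=\gamma K$. We average over $q$ orbitals to remove the
density wave present at finite $L$, and define the excess density, the
excess number and the center of charge by
\begin{equation}
\delta_K=\frac1q\sum_{|K'-K|<q/2}\langle n_{K'}\rangle-\nu,\qquad
Q_i=\sum_K\delta_K,\qquad X_i=\frac{\gamma}{Q_i}\sum_KK\delta_K .
\end{equation}
The last two sums run over those $K$ for which $K/q$ is within $D/3$ of
$I_i$. Put $\tau_i=\sigma_1+\dots+\sigma_i$. We shall prove three
statements.

(i) The excess density of each quasiparticle is exponentially localized,
in the sense of Eq.~(\ref{profile}) below, and
\begin{equation}
Q_i=\sigma_i/q+O(e^{-cD}).\label{charge}
\end{equation}

(ii) There are constants $x_\pm$, depending only on $n$, $m$, $L$ and on
whether we project, such that the Berry connection is
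\begin{equation}
{\cal A}_i={\rm Re}\,\frac{i\langle\Psi|\partial_{\eta_i}\Psi\rangle}
{\langle\Psi|\Psi\rangle}
=\frac{\sigma_i}{q}(X_i-x_{\sigma_i})
+\gamma\theta^*\sigma_i\tau_{i-1}+O(e^{-cD}).\label{connection}
\end{equation}

(iii) Two quasiparticles of sign $\sigma$, exchanged counterclockwise
around a rectangle of area $A=(X_2-X_1)L/2$ as described below, acquire
the Berry phase
\begin{equation}
\sigma A/q+\pi\theta+O(e^{-cD})\pmod{2\pi}.\label{exchange}
\end{equation}

Constants $C,c>0$ depend on $n,m,L,M$, but not on $s$, $D$ or $f$. The
statements hold for all $n,m\ge1$ without projection. With projection we
need one algebraic fact. For level occupations
$\beta=(\beta_0,\dots,\beta_{n-1})$ let
\begin{equation}
Y_\beta=\det\big[\partial_j^{\,a}\,t_j^{\,k}\big]_{0\le k<\beta_a}
\prod_{i<j}(t_j-t_i)^p,\qquad\partial_j=\partial/\partial t_j,
\end{equation}
where the derivatives act on everything to their right. This is the
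projected wave function of a planar CF droplet. The condition is
\begin{equation}
Y_{\beta^*}\ne0\quad\mbox{for }\beta^*=(l,l+1,\dots,l+n-1)
\mbox{ and some }l\ge1 .\label{P}
\end{equation}
It does not involve $L$, and we verify it for $n\le\max(3,m+1)$.

\bigskip\noindent{\bf SCREENING BY THE COMPOSITE-FERMION MEDIUM}\medskip

\underbar{Renewals:}
Number the $N$ occupied orbitals in order of increasing momentum $k(i)$,
and define the root configuration $\lambda^0_i=k(i)+p(i-1)$. To a
monomial $Z^\lambda=\prod Z_j^{\lambda_j}$ associate the heights
\[
H_j=\sum_{i\le j}(\lambda_i-\lambda^0_i).
\]
Write $J=\prod_jZ_j^{p(j-1)}\prod_{i<j}(1-Z_i/Z_j)^p$. Each factor
$Z_i/Z_j$ contributes nonnegatively to every height, and so does each
assignment of orbitals to particles. Hence $H_j\ge0$, with $H_0=H_N=0$.

Expand $F_d=\sum F_\lambda(\xi)Z^\lambda$. Since
$|Z^K|^2e^{-x^2}=e^{\gamma^2K^2}e^{-\gamma^2(\xi-K)^2}$, the probability
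of the momenta $\lambda_1\le\dots\le\lambda_N$ is proportional to the
weight
\begin{equation}
w(\lambda)=\frac{\|F_\lambda\|^2}{\prod_Kn_K!}
\exp\Big(\gamma^2\sum_j[\lambda_j^2-(\lambda^0_j)^2]\Big).\label{w}
\end{equation}
Here $\|F_\lambda\|^2$ is the mean of $|F_\lambda(\xi)|^2$ over
independent Gaussian variables $\xi_j$ with means $\lambda_j$ and
variance $1/2\gamma^2$. Projection replaces $F_\lambda$ by its Gaussian
mean. This equals $F_\lambda(\lambda)$, because averaging turns $\xi^a$
into a monic polynomial of degree $a$. In the projected case we therefore
define $\|\cdot\|$, for any polynomial, as its modulus at $\xi=\lambda$.
The two cases can then be treated together. In both, antisymmetry gives
$n_K\le n+1$.

The cut after block $k$ has $j=d_1+\dots+d_k$ particles on its left. We
call $\kappa=k+pj$ its position and $H_j$ its height. A cut of height
zero is a {\em renewal}. At a renewal the first $j$ particles occupy the
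first $k$ blocks, and no factor $Z_i/Z_{i'}$ crosses the cut. These
particles have momenta at most $\kappa$, the others have larger momenta,
and $w$ is the product of the weights for the two subpatterns, the second
translated by $\kappa$. The stretches between successive renewals will be
called components. Let $u(d)=\sum w(\lambda)$, and let $v(d)$ be the same
sum over configurations with no interior renewal. Then
\begin{equation}
u(d)=\sum_{d=d'd''\cdots}v(d')\,v(d'')\cdots .\label{renewal}
\end{equation}
The root has positive weight, since each block contributes a Vandermonde
determinant in $\xi$ and the $\lambda_j^0$ are distinct. For the ground
state with $s$ blocks we write $u_s$ and $v_s$.

\underbar{Cutting at small height:}
Choose a bounded number of cuts and prescribe heights at most $h$ on
them. The cuts divide the particles into pieces. Use
$(\xi-\lambda^0_i)^a$ for the $i$th orbital, expand the determinant in
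minors, and expand the part of $J$ that joins different pieces in the
power sums $P_r=\sum Z^r$ of each piece. The part of $F_d$ with the
prescribed heights becomes a sum of at most $C_h$ products, with one
factor for each piece. A factor consists of a determinant, at most $2h$
power sums, the Jastrow factor of the piece, and an overall translation.
Its determinant differs from the original one only within $h$ blocks of
the cuts. Here $C_h$ denotes a constant that may also depend on $h$.

Let a piece contain the particles $j_1<j\le j_2$, between cuts with
positions $\kappa_{1,2}$ and heights $h_{1,2}$. We define the weight of a
factor by Eq.~(\ref{w}), with the sum in the exponent replaced by
\begin{equation}
E=\sum_{j_1<j\le j_2}[\lambda_j^2-(\lambda_j^0)^2]
+2h_1\kappa_1-2h_2\kappa_2\;\le\;2h^2-p\sum_{j_1<j<j_2}H_j .\label{E}
\end{equation}
The added terms cancel between neighboring pieces. The inequality follows
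on summing by parts with $\lambda_j-\lambda_j^0=H_j-H_{j-1}$. Each
interior $H_j$ multiplies minus the increment of $\lambda_j+\lambda_j^0$,
and this increment is at least $p$. The end terms are at most $h_1^2$ and
$h_2^2$. By the Schwarz inequality, $w$ is at most $C_h$ times the sum of
the products of the weights of the factors.

\underbar{A rough bound:}
For any factor with $N'$ particles,
\begin{equation}
\sum_\lambda w(\lambda)\exp\Big(\tfrac12p\gamma^2\sum_jH_j\Big)
\le C_h(1+N')^{4h}\,C^{N'},\label{rough}
\end{equation}
with $C$ independent of $h$. This includes the uncut state, with $h=0$.

To see this, expand the factor into monomials. Suppose that particle $j$
receives orbital $\pi(j)$, and let $H^\pi_j\le H_j$ be the contribution
of this assignment to the heights. Then
$k(\pi(j))-k(j)=H^\pi_j-H^\pi_{j-1}$. At most $(n+1)^{N'}$ assignments
therefore share the same $H^\pi$, and
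$|\lambda_j-\lambda^0_{\pi(j)}|\le C(1+H_j+H_{j-1})$. For any
$\epsilon>0$ it follows that the polynomial in $\xi$ has norm at most
$C_hC^{N'}e^{\epsilon\sum H_j}$. The sum of the absolute values of the
numerical coefficients, weighted by $e^{-\epsilon\sum H_j}$, is at most
\[
(1+N')^{2h}\Big[\frac{n+1}{1-e^{-\epsilon}}
\prod_{r\ge1}(1+e^{-\epsilon r})^p\Big]^{N'} .
\]
Thus $\sum_\lambda\|F_\lambda\|e^{-2\epsilon\sum H_j}\le
C_h(1+N')^{2h}C^{N'}$. Squaring, taking $\epsilon=p\gamma^2/8$ and using
Eq.~(\ref{E}) gives Eq.~(\ref{rough}).

Equation (\ref{renewal}) implies $u_{s+s'}\ge u_su_{s'}$. Hence
$\Lambda=\lim u_s^{1/s}$ exists, is finite and positive, and satisfies
$u_s\le\Lambda^s$. From now on we divide the weight of every pattern or
piece by $\Lambda$ to the power of its number of blocks. Then $u_s\le1$.
Also $\sum v_s\le1$, because $\sum_{s\ge0}u_sz^s=1/(1-\sum v_sz^s)$ is
finite for $0<z<1$.

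Call a cut {\em high} if its height exceeds $h$, and {\em low} otherwise.
By Eq.~(\ref{rough}), for every $\delta>0$ there is an $h$ such that, for
patterns with at most $M$ defects,
\begin{equation}
\mbox{weight of configurations with more than $\delta s$ high cuts}
\le C_h2^{-s}.\label{high}
\end{equation}

\underbar{Edge states:}
Call a piece uniform if there is no defect in it or within $h$ blocks of
it. Let it have $s'$ blocks, with $s'$ large compared with $h$. A power
sum acts on a determinant by moving one orbital from $(a,k)$ to
$(a,k+r)$. A factor of a uniform piece is therefore its Jastrow factor
times a combination of determinants in which $n$ quasi-LL's are filled,
apart from number-conserving excitations at the two ends. Suppose that
these lower the momentum by $e_1$ at the left end and raise it by $e_2$
at the right end. Every lowering at the left end is counted in $h_1$, and
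$e_2-e_1=h_2-h_1$. Hence
\[
(e_1,e_2)=(h_1-b,\,h_2-b),\qquad b\ge0 .
\]
We use the polynomials $(\xi-\kappa_1)^a$ and $(\xi-\kappa_2)^a$ at the
respective ends. The states then form finite-dimensional spaces
${\cal E}_{e_1}\otimes{\cal E}_{e_2}$ that do not depend on $s'$, and the
coefficients of a factor are bounded uniformly in $s'$.

The essential point is that all these states already occur inside the
ground state. Attach a cap of $\ell$ filled blocks to each end of $s'$
filled blocks, and cut at the junctions with heights $e_1$ and $e_2$. In
each cap, take the coefficient of one monomial and apply to it a linear
functional bounded by $\|\cdot\|$. We call the resulting function of the
middle particles an {\em extract}. We claim that, for $\ell$ large
depending on $h$, every state in
${\cal E}_{h_1-b}\otimes{\cal E}_{h_2-b}$ is a combination of extracts
with heights $(h_1-b',h_2-b')$, $b'\ge b$. The coefficients do not depend
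on $s'$.

Consider first a single cut, and group the particles on its left by their
level $a$. Let the size of group $a$ differ from its ground-state value
by $Q_a$, with $\sum Q_a=0$. For a given assignment of levels, a state in
${\cal E}_e$ is a fixed monomial, times the Vandermonde determinants of
the groups, times a polynomial $f_Q$ in their power sums $P_r^{(a)}$,
$r>0$. This polynomial has degree $e-\frac12\sum Q_a^2$ and is otherwise
arbitrary. The same holds on the right of the cut, with $-Q$ and
$P'^{(a)}_{-r}$. In the ground state the two sides are joined by
\begin{equation}
\prod_{i,j}(1-Z_i/Z'_j)^{p+\delta_{a_ia_j}}
=\exp\Big[-\sum_{r>0}\sum_{a,a'}\frac{p+\delta_{aa'}}{r}
P_r^{(a)}P'^{(a')}_{-r}\Big].
\end{equation}
The matrix $p+\delta_{aa'}$, which is the usual $K$ matrix \cite{WZ}, has
determinant $q\ne0$. The pairing of the two edge spaces is therefore
nondegenerate at every height. As the functional on the cap ranges over
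the dual of its edge space, the other side ranges over all of
${\cal E}_e$. Without projection, our functionals span this dual. With
projection they do so if no nonzero edge state of the cap is annihilated,
which we deduce from Eq.~(\ref{P}) in the section on projection.

With two caps, the terms in which each cap acts on the adjacent end give
the tensor product of these two surjective maps. In the remaining terms a
factor of $J$ joins the two caps, or a power sum acts at the opposite
end. Such terms lie in ${\cal E}_{e_1-b}\otimes{\cal E}_{e_2-b}$ with
$b\ge1$. Induction on $\min(e_1,e_2)$ proves the claim.

We can now estimate a uniform factor. The weight of an extract at momenta
$\lambda$, computed with its own heights, is at most $C_h$ times the
ground-state weight of the configuration obtained by adding the cap
momenta and reordering. Raising both heights by $b$ lowers $E$ by
$2b(\kappa_2-\kappa_1)=2bqs'$. Extracts with $b\ge1$ thus contribute at
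most $C_he^{-2\gamma^2qs'}$.

For $b=0$, note that the cap momenta lie within a bounded distance of the
junctions. A renewal of the enlarged configuration farther inside than
this has one cap entirely on each side, and so is a renewal of $\lambda$.
If $\lambda$ has no renewal, one component must therefore cover all but a
bounded number of blocks. The configurations without renewal of a uniform
factor consequently have weight at most $C_h\tilde v_{s'}$, where
\begin{equation}
\tilde v_s=\sum_{|i|\le\ell'}v_{s+i}+e^{-2\gamma^2qs}\label{vt}
\end{equation}
and $\ell'$ depends on $h$.

\underbar{Ground state:}
Apply Eq.~(\ref{high}) with $\delta=1/8$. For large $s$, each remaining
configuration has at least $s/4$ low cuts between blocks $s/4$ and
$3s/4$. Cutting at each of them in turn gives
\begin{equation}
s\,v_s\le C\sum_{s/4\le s'\le3s/4}\tilde v_{s'}\tilde v_{s-s'}
+Cs2^{-s}.
\end{equation}
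Let $V_S(z)=\sum_{s\le S}v_sz^s$. Multiply by $z^s$ and sum over
$s\le S$. For large $S$ only indices up to $S$ occur on the right, so for
$1\le z\le\min(3/2,e^{\gamma^2q})$ we obtain
\[
zV_S'(z)\le C\,[1+V_S(z)^2],\qquad V_S(1)\le1,
\]
with $C$ independent of $S$. Hence $\arctan V_S(z)\le\pi/4+C\ln z$, which
bounds $V_S(z)$ uniformly in $S$ for some $z>1$.

The series $V=\sum v_sz^s$ thus converges beyond the unit disk. Since
$1/(1-V)$ has radius of convergence one, $V(1)=1$. Since $v_1>0$, the
simple zero at $z=1$ is the only zero of $1-V$ in a slightly larger disk.
With $\mu=\sum sv_s$ we conclude that
\begin{equation}
v_s\le Ce^{-cs},\qquad\sum_sv_s=1,\qquad
u_s=\mu^{-1}+O(e^{-cs}).\label{bulk}
\end{equation}
In particular $\tilde v_s\le C_he^{-c_0s}$, with a rate $c_0$ that does
not depend on $h$.

\underbar{States with quasiparticles:}
Let $d$ have $s$ blocks and at most $M$ defects, placed arbitrarily. Fix
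a small $\delta$, choose $h$ as in Eq.~(\ref{high}), and let $s$ be
large. Consider a configuration with no renewal and at most $\delta s$
high cuts. In every run of more than $10\delta s$ blocks without defects,
choose a low cut at a distance between $\delta s$ and $3\delta s$ from
each end of the run. The number of choices for these cuts and their
heights is polynomial in $s$.

The pieces inside the runs are uniform, and Eq.~(\ref{vt}) applies to
them. The other pieces have total length at most $\delta's$, where
$\delta'=11(M+1)\delta$, and for them we use Eq.~(\ref{rough}). Therefore
\[
v(d)\le C_h2^{-s}+C_hs^{C_h}\exp[C\delta's-c_0(1-\delta')s].
\]
Neither $C$ nor $c_0$ depends on $h$ or $\delta$. For small enough
$\delta$ this gives
\begin{equation}
v(d)\le Ce^{-cs}.\label{defect}
\end{equation}
Components are thus exponentially short even when they contain
quasiparticles. In what follows this estimate takes the place of a
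screening hypothesis.

\bigskip\noindent{\bf FRACTIONAL LOCAL CHARGE}\medskip

Let $\zeta_\sigma$ be the sum of $v(d)$ over all patterns with a single
defect of sign $\sigma$. It is positive, and finite by
Eq.~(\ref{defect}). In Eq.~(\ref{renewal}), sum first over the components
without defects, which gives a factor $u_s\le1$ for each intervening
stretch. Equation (\ref{defect}) then shows that $u(d)\le C$ for every
pattern with at most $M$ defects. If the defects are at least $D$ from
each other and from the ends, components with defects that are longer
than $D/3$ contribute $O(e^{-cD})$. Equation (\ref{bulk}) then gives
\begin{equation}
u(d)=\mu^{-M-1}\prod_i\zeta_{\sigma_i}\,[1+O(e^{-cD})].\label{norm}
\end{equation}
It follows also that a given stretch of $D$ blocks contains no renewal
with probability $O(e^{-cD})$.

Consider in $\chi_{\bf k}$ the components that cover the blocks within
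$D/3+1$ of $I_i$. A given sequence of them has probability
$u(d_L)\,(\prod v)\,u(d_R)/u(d)$, where $d_L$ and $d_R$ are the patterns
left over on the two sides. If the sequence extends at most $D/3$ beyond
these blocks, Eq.~(\ref{norm}), with $D$ replaced by $D/4$, reduces this
to $\zeta_{\sigma_i}^{-1}\prod v\,[1+O(e^{-cD})]$.

Apart from the error term, this is the probability in an infinite system
with one defect. In that system the component containing the defect has
distribution $v/\zeta_{\sigma_i}$, and is flanked by independent
components with distribution $v_s$. Longer sequences have probability
$O(e^{-cD})$ there, and hence also in the actual state. The other
quasiparticles therefore affect the $i$th only through the positions
$\kappa$ of the cuts. These are translated by $p$ orbitals for each extra
CF on the left, so that the defect is located at
\begin{equation}
K_i=qk_i+p\tau_{i-1}.\label{shift}
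\end{equation}

To find its charge, take a renewal after block $k$, with defects of total
sign $\tau$ on its left. Its position is $\kappa=qk+p\tau$, and the
number of electrons with $K\le\kappa$ is exactly
\begin{equation}
nk+\tau=\nu\kappa+\tau/q .\label{count}
\end{equation}
Far from the defect on either side, a given run of $s$ blocks is a
component with probability $v_s/\mu$, up to an exponentially small error,
by Eq.~(\ref{bulk}). The mean number of electrons up to orbital $K$ thus
approaches $\nu K+\tau/q+g(K-p\tau)$ exponentially fast. The function $g$
has period $q$ and is the same on both sides.

Averaging over $q$ orbitals makes $g$ a constant. The excess density of
the infinite system is therefore a fixed profile $\varrho_\sigma$,
translated to $K_i$, and in $\chi_{\bf k}$ we have
\begin{equation}
\begin{gathered}
\delta_K=\varrho_{\sigma_i}(K-K_i)+O(e^{-cD}),\\
|\varrho_\sigma(K)|\le Ce^{-c|K|},\qquad
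\sum_K\varrho_\sigma(K)=\sigma/q .
\end{gathered}\label{profile}
\end{equation}

It remains to pass to wave packets. Let ${\bf k}\ne{\bf k}'$ first differ
at index $i$. At every cut in the gap following $I_i$, the two states
assign to a given configuration heights that differ by the constant
$\pm(k_i-k_i')$. Both heights are nonnegative if the configuration occurs
in both states. For one of the two states, all such common configurations
therefore have no renewal in the gap. For any bounded function ${\cal O}$
of the $n_K$, the Schwarz inequality gives
\[
|\langle\chi_{\bf k}|{\cal O}|\chi_{{\bf k}'}\rangle|
\le Ce^{-cD}\max|{\cal O}|\,\|\chi_{\bf k}\|\,\|\chi_{{\bf k}'}\| .
\]

There are at most $(D+1)^M$ values of ${\bf k}$. Up to $O(e^{-cD})$,
expectation values in $\Psi$ are thus averages over ${\bf k}$ with
probability proportional to $|f({\bf k})|^2\|\chi_{\bf k}\|^2$. Denote
this average by a bar. The excess density in $\Psi$ is the average of
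Eq.~(\ref{profile}), which proves (i). Its first moment gives
\begin{equation}
X_i=\gamma\,(q\bar k_i+p\tau_{i-1})+x_{\sigma_i}+O(e^{-cD}),\label{X}
\end{equation}
where $x_\sigma=\gamma\sigma q\sum_KK\varrho_\sigma(K)$.

\bigskip\noindent{\bf BERRY PHASES}\medskip

Differentiating Eq.~(\ref{packet}) with respect to $\eta_i$ multiplies
each term by $-i\gamma\sigma_ik_i$. We subtract the center of $I_i$ from
$k_i$ and use the same estimate of the cross terms, obtaining
${\cal A}_i=\gamma\sigma_i\bar k_i+O(e^{-cD})$. Eliminating $\bar k_i$ by
Eq.~(\ref{X}) proves (ii), with $\theta^*=-p/q$. The shape of the packet
has dropped out, because the phase and the position involve the same mean
$\bar k_i$. Exponentially small errors are understood in the rest of this
section.

\underbar{One quasiparticle:}
Carry a quasiparticle around the cylinder at $X$, and again at $X'>X$.
The two loops bound a band of area $A=L(X'-X)$, and their phases differ
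by $\sigma A/q$. This is the Aharonov-Bohm phase of a charge
$-\sigma e^*$. For a quasielectron it is equally that of a charge $-e$ in
the field $B^*=B/q$.

\underbar{Several quasiparticles:}
If the band contains other quasiparticles of total sign $\tau$, the
difference becomes $\sigma(A/q+2\pi\theta^*\tau)$. Like quasiparticles
have mutual statistics $\theta^*$, and unlike ones $-\theta^*$. For a
quasielectron the result can be written as
\begin{equation}
A-2\pi p\Big(\frac{\nu A}{2\pi}+\frac{\tau}{q}\Big).
\end{equation}
This is Eq.~(\ref{mf}) with the mean enclosed number. The mean-field
formula is therefore exact for these loops, provided that they are
located by the center of charge.

\underbar{Exchange:}
Let $\chi_{kk'}=-\chi_{k'k}$ be the state obtained by adding two CF's to
the filled quasi-LL's, or by removing two from the topmost one. Put
\[
\Psi=\sum_{k,k'}f_1(k)f_2(k')\,
e^{-i\gamma\sigma(k\eta_1+k'\eta_2)}\chi_{kk'} .
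\]
Start with $\eta_1=0$, $\eta_2=L/2$, and with well-separated packets
$f_1=f_L$ and $f_2=f_R$. All packets are taken to be nonnegative, and
positive on at least two adjacent labels.

In the first stage, move $f_1$ continuously from $f_L$ to $f_R$, and
$f_2$ from $f_R$ to $f_L$. The packets pass each other on opposite sides
of the cylinder. All coefficients and overlaps are real, so the Berry
connection vanishes identically, even while they pass.

The state itself never vanishes. By Eq.~(\ref{E}), the root is the unique
configuration of $\chi_d$ with the largest $\sum\lambda_j^2$. Different
patterns have different roots, so the $\chi_{kk'}$ with $k<k'$ are
linearly independent. Moreover $f_1(k)$ is not proportional to
$(-1)^kf_2(k)$.

In the second stage, raise $\eta_1$ to $L/2$ and lower $\eta_2$ to zero.
By Eq.~(\ref{connection}) this contributes $\sigma A/q+\pi\theta^*$. The
packets have now been exchanged around a rectangle that does not wind
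around the cylinder. The final state is minus the initial one, because
the CF's are fermions. Adding $\pi$ proves (iii).

\bigskip\noindent{\bf PROJECTION TO THE LOWEST LANDAU LEVEL}\medskip

\underbar{Edge states survive:}
Assume Eq.~(\ref{P}). We must show that, for large $\ell$, projection
annihilates no nonzero edge state with $e\le h$ on a cap of $\ell$
blocks. By reflection it suffices to treat the right edge. A shift of
$\xi$ only changes the basis of edge states, so we may use the powers
$\xi^a$. Setting $\xi=\lambda$ amounts to replacing $\xi_j$ by
$\partial/\partial z_j$, where $z_j=\ln Z_j$, acting on everything.

Among the occupations $N_a=\ell+Q_a$ with $f_Q\ne0$, choose one with the
largest $\sum aN_a$. Let $\beta^{(j)}=(1,\dots,1,0,\dots,0)$ have $j$
ones, and write
\[
(N_a)=R\beta^*+\sum_{j=1}^nR_j\beta^{(j)} .
\]
Here $R_j=R+Q_{j-1}-Q_j$ for $j<n$, and $R_n=N_{n-1}-R(l+n-1)$. Taking
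first $R$ and then $\ell$ large, we make all $R_j\ge h$.

Divide the particles into clusters, one for each vector $\beta$ in this
sum, of size $|\beta|=\sum\beta_a$. In cluster $\alpha$ put
$z_j=\omega_\alpha+\epsilon_\alpha t_j$. An assignment of levels that
gives this cluster the occupations $\beta'$ contributes only powers of
$\epsilon_\alpha$ with exponent at least ${\cal D}(\beta')$, where
\[
{\cal D}(\beta)=p\binom{|\beta|}{2}
+\sum_a\Big[\binom{\beta_a}{2}-a\beta_a\Big].
\]
We take the coefficient of
$\prod_\alpha\epsilon_\alpha^{{\cal D}(\beta_\alpha)}$.

For both kinds of cluster, $|\beta'|=|\beta|$ and
${\cal D}(\beta')\le{\cal D}(\beta)$ imply
$\sum a\beta'_a\ge\sum a\beta_a$, with equality only for $\beta'=\beta$.
For $\beta^*$ this holds because it contains precisely the orbitals with
$k-a<l$, and so is the unique minimizer of ${\cal D}$. For $\beta^{(j)}$
the inequality reads
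$\sum a\beta'_a\ge\binom j2+\sum\binom{\beta'_a}{2}$, which gives the
assertion at once.

Since $\sum aN_a$ was maximal, only $\beta'=\beta_\alpha$ contributes in
every cluster. The coefficient is therefore
$\prod_\alpha Y_{\beta_\alpha}$, times a factor that is nonzero for
distinct $e^{\omega_\alpha}$, times $f_Q$ evaluated at
\[
P_r^{(a)}=\sum_\alpha\beta_{\alpha,a}\,e^{r\omega_\alpha}.
\]
There are at least $h$ clusters of each type $\beta^{(j)}$, so these
quantities are algebraically independent for $r\le h$. Thus $f_Q\ne0$ for
generic $\omega_\alpha$.

Finally, $Y_{\beta^{(j)}}=\Delta(\partial)\Delta^p$, where $\Delta$ is
the Vandermonde determinant. This is nonzero, because applying
$\Delta(\partial)^{p-1}$ gives the positive number
$\Delta(\partial)^p\Delta^p$. Together with Eq.~(\ref{P}), this shows
that the projected state is nonzero.

\underbar{The droplet condition:}
Write $Y_j$ for the droplet $(1,2,\dots,j)$, and
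$\Pi=\prod_i\partial_i$. We have $Y_1=1$. For $Y_2$ the orbitals can be
taken as $1,\partial,t\partial$. The coefficient of $t_3^{2p}$ is, up to
sign,
\[
[\,2p(\partial_2-\partial_1)+(t_2-t_1)\partial_1\partial_2\,]
(t_2-t_1)^p=p(3p+1)(t_2-t_1)^{p-1}.
\]
Hence $\Pi^rY_2\ne0$ for $r\le m-1$.

The orbitals of $Y_j$ are the polynomials of degree less than $j$ in
$t\partial$, together with $\partial$ times the orbitals of $Y_{j-1}$.
Scale the last $j$ variables to infinity. The leading coefficient is
$\Pi Y_{j-1}$ times a polynomial in those variables. This polynomial is
nonzero, as its root monomial shows, and all its exponents are at least
$pj(j-1)/2$. For $j\ge3$ and $r\le m$, therefore,
$\Pi^{r+1}Y_{j-1}\ne0$ implies $\Pi^rY_j\ne0$. Iteration gives $Y_n\ne0$
for $n\le m+1$.

There remains $n=3$, $m=1$. The coefficient of $t_6^{10}t_5^8$ in $Y_3$
is a nonzero multiple of $\det[\partial^2,\partial,t\partial^2,G]\,
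\Delta^2$ in four variables, with $G=(t\partial-8)(t\partial-10)$. In
three variables, $\Delta^2$ has coefficients $1,-2,-2,2,-6$ for the
exponents $420$, $411$, $330$, $321$, $222$. The coefficients of
$t_2t_3^2$ in
\[
\det[\partial^2,t\partial^2,G]\Delta^2,\quad
\det[\partial^2,\partial,G]\Delta^2,\quad
\det[\partial^2,\partial,t\partial^2](t_1+t_2+t_3)\Delta^2
\]
are then $-10344$, $-8796$ and $-72$, each a sum over six permutations.
Expanding along the fourth particle, the coefficient of $t_2t_3^2t_4^5$
is
\[
6(-10344)-30(-8796)-30(-72)=203976\ne0 .
\]
This establishes Eq.~(\ref{P}) for $n\le\max(3,m+1)$.

\bigskip\noindent{\bf DISCUSSION}\medskip

The two contributions to $\theta=1+\theta^*$ distinguished in
Ref.~\cite{GJ} appear separately in the exchange. The first is the
antisymmetry of the CF determinant. The second comes from
Eq.~(\ref{shift}), according to which each additional CF displaces a
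quasiparticle on its right by exactly $2m$ orbitals at fixed CF momentum.
This is the cylindrical counterpart of the displacement seen numerically
in Ref.~\cite{JGJ}. It is exact because the medium has the same density
and the same internal structure on both sides of a quasiparticle.

Our independence of shape does not conflict with Ref.~\cite{Gattu}. A
circular loop in the plane measures angular momentum, which involves
second moments of the charge distribution. The loops used here measure
linear momentum, which involves only the center of charge.

The results have definite limits. They concern the wave functions of
Eq.~(\ref{cf}), unprojected or exactly projected, and not the eigenstates
of a Coulomb Hamiltonian or other projection schemes. For projected
states with $n>\max(3,m+1)$, such as $4/9$, we have not verified
Eq.~(\ref{P}). We have proved localization of the charge along the axis,
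while the transverse position is that of the CF wave packet.

We also have no estimate of the rate $c$ as $L$ grows. The charge and
statistics do not depend on $L$, so they persist if the separation is
taken to infinity first and the circumference afterwards. A proof for
loops of arbitrary form in the plane would need estimates uniform in $L$,
and remains open.

\end{document}
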